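\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\call}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The BPBp-nu: a direct approach]{The Bishop-Phelps-Bollob\'as property for the numerical radius: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

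\begin{abstract}
Kim, Lee, Mart\'{\i}n and Rold\'an proved that the real space $\ell_\infty$ has the Bishop-Phelps-Bollob\'as property for the numerical radius (BPBp-nu). We give a one-page proof, based on the inequalities of Markov and Cauchy-Schwarz. It also covers the complex space $\ell_\infty$, and it gives the function $\eta(\eps)=(\eps/5)^3$, whose order is optimal. We also give a short proof of their second main result: $\ell_1\oplus_\infty c_0$ fails the BPBp-nu, although its numerical radius attaining operators are dense. This density, which they obtained for complex scalars, is proved here for both fields.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

\subsection{Preliminaries and notation}
Unless a field is specified, the scalars may be real or complex. Given a Banach space $X$, we write $B_X$ for its closed unit ball, $S_X$ for its unit sphere, $X^*$ for its dual, and $\call(X)$ for the space of bounded operators on $X$. The unit vectors of a sequence space are denoted by $e_k$. Put
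\[
\Pi(X)=\{(x,\varphi)\in S_X\times S_{X^*}\colon \varphi(x)=1\}.
\]
The \emph{numerical radius} of $T\in\call(X)$ is
\[
\nu(T)=\sup\{|\varphi(Tx)|\colon (x,\varphi)\in\Pi(X)\}\leq\|T\|,
\]
and $T$ \emph{attains its numerical radius} if this supremum is a maximum.

Bishop and Phelps \cite{BP61} showed that every functional is close to a norm attaining one, and Bollob\'as \cite{Bollobas70} added that a point where the norm is almost attained can be approximated at the same time. The study of such statements for operators began in \cite{AAGM08}. In 2013, Guirao and Kozhushkina proposed the following version for the numerical radius.

\begin{definition}[\cite{GK13,KLM14}]\label{def}
A Banach space $X$ has the \emph{Bishop-Phelps-Bollob\'as property for the numerical radius} (\emph{BPBp-nu}) if to each $0<\eps<1$ there corresponds $\eta(\eps)>0$ with the following property. Given $T\in\call(X)$ and $(x,\varphi)\in\Pi(X)$ with $\nu(T)=1$ and $|\varphi(Tx)|>1-\eta(\eps)$, one can find $S\in\call(X)$ and $(y,\psi)\in\Pi(X)$ such that
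\[
|\psi(Sy)|=\nu(S)=1\quad\text{and}\quad \max\{\|S-T\|,\|y-x\|,\|\psi-\varphi\|\}<\eps.
\]
If we only ask for $|\psi(Sy)|=\nu(S)$ in the first condition, we get the \emph{weak BPBp-nu}.
\end{definition}

Examples include $\ell_1$ and $c_0$ \cite{GK13}, the spaces $L_1(\mu)$ \cite{KLM14}, and the real spaces $C(K)$ with $K$ compact metric \cite{AGR14}. In 2026, Kim, Lee, Mart\'{\i}n and Rold\'an \cite{KLMR26} proved two further results.
\begin{enumerate}
\item[(A)] The real space $\ell_\infty$ has the BPBp-nu \cite[Corollary 4.8]{KLMR26}.
\item[(B)] The space $\ell_1\oplus_\infty c_0$ fails the BPBp-nu although, in the complex case, its numerical radius attaining operators are dense \cite[Corollary 3.6 and Proposition 3.7]{KLMR26}.
\end{enumerate}

Their proof of (A) has two stages. In the first, a hyperplane property of $C_0(L)^*$ and the Bishop-Phelps-Bollob\'as theorem are used to show that $(\ell_\infty,\ell_\infty)$ has a Zizler-type property \cite[Theorem 3.11 and Proposition 3.12]{KLMR26}. This gives $|\psi(Sy)|=1$, but the relation $\psi(y)=1$ may be lost. The second stage restores that relation through another perturbation, called property (nu), which is established for real $C_0(L)$ spaces \cite[Theorems 4.2 and 4.6]{KLMR26}.

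We obtain both equalities at once. After a normalization, $\varphi$ is positive, and it is almost concentrated on a set where $x$ and $Tx$ are both close to $1$. We make $y$ and $Sy$ equal to $1$ on this set, and we condition $\varphi$ on it. No auxiliary property is needed, and neither is the Bishop-Phelps-Bollob\'as theorem.

\subsection{Outline of the paper}
Section \ref{section:linfty} proves (A) for both fields (Theorem \ref{thm:main}). The proof is followed by two complements on which it does not depend: the optimality of the cubic estimate, and an extension to $L_\infty$ spaces. Section \ref{section:sum} proves (B) for both fields and is independent of Section \ref{section:linfty}. The proofs of (A) and (B) use only textbook facts, namely the representation of $C(K)^*$ by measures, the polar decomposition of a measure, and the Schur property of $\ell_1$. We do not treat the results of \cite{KLMR26} on the Zizler-type property itself.

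\section{BPBp-nu for $\ell_\infty$}\label{section:linfty}

We identify $\ell_\infty$ with $C(\beta\N)$, so that each $\mu\in\ell_\infty^*$ is a measure on $\beta\N$, with variation $|\mu|$. A \emph{mean on} $A\subset\N$ is a positive functional $m$ with $m(\one)=m(\one_A)=1$. Such a functional has norm one, and $m(z)=1$ whenever $z=1$ on $A$.

The \emph{rows} of $T\in\call(\ell_\infty)$ are the functionals $T_i(z)=(Tz)(i)$. Any bounded sequence of rows defines an operator, and $\|T\|=\sup_i\|T_i\|$. We recall why $\nu(T)=\|T\|$ (see \cite{DMPW70}). Given $z\in B_{\ell_\infty}$ and $i\in\N$, convexity lets us replace $z(i)$ by a scalar of modulus one without decreasing $|T_i(z)|$. After this change, $z$ and the functional $w\mapsto\overline{z(i)}w(i)$ form a pair in $\Pi(\ell_\infty)$, so $|T_i(z)|\leq\nu(T)$.

The two estimates below are of a standard kind. The first is the Cauchy-Schwarz bound for the phase of a measure, as used for instance in \cite[Lemma 3.3]{DR26}. The second is Markov's inequality, as in \cite[Lemma 3.3]{AAGM08}. Related estimates appear in \cite[Proposition 3.12]{KLMR26}.

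\begin{lemma}\label{lem:estimates}
Let $\mu\in B_{\ell_\infty^*}$.
\begin{enumerate}
\item[(a)] If $x\in\ell_\infty$ and $0\leq x\leq 1$, then $\bigl\|\mu-|\mu|\bigr\|\leq 2\sqrt{1-\re\mu(x)}$.
\item[(b)] Let $0<s,\delta<1$, and let $v\in\ell_\infty$ be real with $v\leq 1$. If $\mu$ is positive and $\mu(v)>1-s\delta$, then there is a mean $m$ on $A=\{v>1-s\}$ with $\|m-\mu\|<2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $d\mu=h\,d|\mu|$ with $|h|=1$. Since $(2x-1)\re h\leq 1$, we have
\[
|1-h|^2=2(1-\re h)\leq 4(1-x\re h).
\]
As $\|\mu\|\leq1$, the Cauchy-Schwarz inequality gives
\[
\bigl\|\mu-|\mu|\bigr\|^2=\Bigl(\int|1-h|\,d|\mu|\Bigr)^2\leq\int|1-h|^2\,d|\mu|\leq4\bigl(1-\re\mu(x)\bigr).
\]

(b) From $v\leq 1-s+s\one_A$ we get $1-s\delta<1-s+s\mu(\one_A)$, that is, $\mu(\one_A)>1-\delta$. The mean $m(z)=\mu(\one_Az)/\mu(\one_A)$ then satisfies
\[
\|m-\mu\|\leq\bigl(1-\mu(\one_A)\bigr)+\mu(\one_{\N\setminus A})<2\delta.\qedhere
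\]
\end{proof}

We can now prove the main result. We modify the operator one row at a time, an idea that goes back to Lindenstrauss \cite{Lindenstrauss63} and is also used in \cite[Theorem 3.11]{KLMR26}. The explicit construction for $\ell_1$ in \cite{GK13} is in the same spirit.

\begin{theorem}\label{thm:main}
The real or complex space $\ell_\infty$ has the BPBp-nu with the function $\eta(\eps)=(\eps/5)^3$.
\end{theorem}

\begin{proof}
Put $\delta=\eps/5$. Let $T\in\call(\ell_\infty)$ and $(x,\varphi)\in\Pi(\ell_\infty)$ satisfy $\|T\|=\nu(T)=1$ and $|\varphi(Tx)|>1-\delta^3$. Let $U$ be multiplication by a unimodular sequence such that $x=U|x|$, and let $\theta$ be the unimodular scalar with $\theta\varphi(Tx)>0$. Since $U$ is a surjective isometry, we may replace $(T,x,\varphi)$ by $(\theta U^{-1}TU,\,|x|,\,\varphi\circ U)$. Thus we assume that
\[
0\leq x\leq1\quad\text{and}\quad\varphi(Tx)>1-\delta^3.
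\]
As $\varphi(x)=1$, Lemma \ref{lem:estimates}(a) shows that $\varphi$ is positive, and so $\varphi(\one)=1$. Set
\[
v=x+\re Tx-\one,\qquad A=\{v>1-\delta^2\},\qquad B=\{x>1-\delta\}.
\]
Note that $v\leq x$ and $v\leq\re Tx$. In particular, $v\leq 1$ and $A\subset B$.

\emph{The functional.} Since $\varphi(v)=\re\varphi(Tx)>1-\delta^3$, Lemma \ref{lem:estimates}(b) with $s=\delta^2$ gives a mean $\psi$ on $A$ with $\|\psi-\varphi\|<2\delta$.

\emph{The operator.} For $i\in A$ we have
\[
|T_i|(x)\geq\re T_i(x)\geq v(i)>1-\delta^2.
\]
Hence $\bigl\|T_i-|T_i|\bigr\|<2\delta$ by Lemma \ref{lem:estimates}(a). Moreover, Lemma \ref{lem:estimates}(b), applied to $|T_i|$ and $x$ with $s=\delta$, gives a mean $S_i$ on $B$ with $\bigl\|S_i-|T_i|\bigr\|<2\delta$. For $i\notin A$, put $S_i=T_i$. The operator $S$ with rows $S_i$ satisfies $\|S\|\leq1$ and $\|S-T\|\leq4\delta$.

\emph{The vector.} Let $y=1$ on $B$ and $y=x$ elsewhere. Then $\|y\|=1$ and $\|y-x\|\leq\delta$.

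For $i\in A$ we have $y(i)=1$ because $A\subset B$, and $(Sy)(i)=1$ because $S_i$ is a mean on $B$. As $\psi$ is a mean on $A$, it follows that $\psi(y)=\psi(Sy)=1$. Therefore $(y,\psi)\in\Pi(\ell_\infty)$ and $1=\psi(Sy)\leq\nu(S)\leq\|S\|\leq1$. All three perturbations have norm less than $5\delta=\eps$.
\end{proof}

The exponent $3$ cannot be lowered. The following example is a variant of the one which shows that the quadratic estimate for functionals is sharp \cite[Example 2.5]{CKMMR14}.

\begin{example}\label{ex:sharp}
Every function $\eta$ witnessing the BPBp-nu of $\ell_\infty$ satisfies $\eta(\eps)\leq\eps^3$.
\end{example}

\begin{proof}
Consider
\begin{gather*}
x=e_1+e_2+(1-\eps)e_3,\qquad\varphi(z)=(1-\eps)z(1)+\eps z(2),\\
Tz=z(1)e_1+\bigl((1-\eps)z(2)+\eps z(3)\bigr)e_2.
\end{gather*}
Then $(x,\varphi)\in\Pi(\ell_\infty)$, $\nu(T)=1$ and $\varphi(Tx)=1-\eps^3$. If $S$, $y$ and $\psi$ were as in Definition \ref{def}, we would have $\|S\|=1$, $|y(3)|<1$, $S_2(e_3)\neq0$ and $\psi(e_2)\neq0$. Now, if $\mu\in B_{\ell_\infty^*}$ and $z\in B_{\ell_\infty}$ satisfy $\mu(e_k)\neq0$ and $|z(k)|<1$, then $|\mu(z)|<1$, since a small change of $z(k)$ increases $|\mu(z)|$. Using this twice, we get $|(Sy)(2)|<1$ and then $|\psi(Sy)|<1$, a contradiction.
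\end{proof}

\begin{remark}
Theorem \ref{thm:main} holds, with the same $\eta$, for $C(K)$ whenever $K$ is an extremally disconnected compact Hausdorff space. In particular, it holds for $L_\infty(\mu)$ with $\mu$ $\sigma$-finite. The only new ingredient is Gleason's theorem \cite{Gleason58}: a continuous map from a compact Hausdorff space onto such a $K$ has a continuous right inverse. It is used in a similar way for norm attaining operators in \cite{ADLM26}.

Indeed, $\nu(T)=\|T\|$ on $C(K)$ \cite{DMPW70}. Gleason's theorem, applied to the projection of $\{(t,\theta)\colon|\theta|=1,\ x(t)=\theta|x(t)|\}$ onto $K$, provides the isometry $U$. Replace $A$ and $B$ by their closures, which are clopen; the proof of Lemma \ref{lem:estimates} is unaffected. Write $T_t(z)=(Tz)(t)$, and let $M$ be the weak$^*$ compact set of means on $B$. The set
\[
G=\{(t,m)\in A\times M\colon\|m-T_t\|\leq4\delta\}
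\]
is compact. Its projection on $A$ contains the dense subset $\{v>1-\delta^2\}$, so it is all of $A$. As $A$ is extremally disconnected, there is a weak$^*$ continuous map $t\mapsto S_t$ on $A$ whose graph lies in $G$. Putting $S_t=T_t$ off $A$ defines $S\in\call(C(K))$, and the proof ends as before.
\end{remark}

\section{BPBp-nu for $\ell_1\oplus_\infty c_0$}\label{section:sum}

In this section, $X=\ell_1\oplus_\infty c_0$ and $X^*=\ell_\infty\oplus_1\ell_1$. We write $f_k(a,b)=b(k)$ for $(a,b)\in X$. Each $a\in B_{\ell_1}$ is a countable convex combination of vectors $\theta e_j$ with $|\theta|=1$. Hence, if $R$ is a bounded operator from $X$ to any Banach space, then
\begin{equation}\label{eq:vertex}
\text{for each $x\in B_X$ there is $(e_j,b)\in B_X$ with $\|R(e_j,b)\|\geq\|Rx\|$.}
\end{equation}

The next lemma is known (see \cite{MP00} and the end of the proof of \cite[Proposition 3.7]{KLMR26}). We include the argument.

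\begin{lemma}\label{lem:index}
Every $S\in\call(X)$ satisfies $\nu(S)=\|S\|$. If $S$ attains its norm, then it attains its numerical radius.
\end{lemma}

\begin{proof}
Given $x\in B_X$, it suffices to find $x'\in B_X$ and $\varphi\in S_{X^*}$ with $|\varphi(x')|=1$ and $|\varphi(Sx')|\geq\|Sx\|$. We have $\|Sx\|=|\varphi(Sx)|$, where either $\varphi=(u,0)$ for a unimodular sequence $u$, or $\varphi=f_k$ for some $k$. In the first case, apply \eqref{eq:vertex} to $\varphi\circ S$ and take $x'=(e_j,b)$. In the second, use convexity to replace the coordinate $f_k(x)$ by a scalar of modulus one without decreasing $|f_k(Sx)|$.
\end{proof}

In \cite{KLMR26}, the failure of the BPBp-nu is deduced from a transfer theorem for direct sums and a characterization of the Zizler-type property for the domain $\ell_1$. One can instead test the definition directly on the matrix with zeros on the diagonal and ones elsewhere. Choi and Song \cite{CS09} used this matrix for bilinear forms on $\ell_1\times\ell_1$, and it also underlies \cite[Example 3.5]{KLMR26}.

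\begin{theorem}\label{thm:fails}
The real or complex space $\ell_1\oplus_\infty c_0$ fails the weak BPBp-nu, and hence the BPBp-nu.
\end{theorem}

\begin{proof}
For $n\geq2$, put $u=e_1+\dots+e_n$ and
\[
x=(u/n,u),\qquad\varphi=(0,u/n),\qquad T(a,b)=\Bigl(0,\ \sum_{k\leq n}\Bigl(\sum_{j\leq n,\,j\neq k}a(j)\Bigr)e_k\Bigr).
\]
Then $(x,\varphi)\in\Pi(X)$, $\nu(T)=\|T\|=1$ and $\varphi(Tx)=1-1/n$. Let $S\in\call(X)$ and $(y,\psi)\in\Pi(X)$ satisfy $\max\{\|S-T\|,\|y-x\|,\|\psi-\varphi\|\}<1/2$. We show that $|\psi(Sy)|<\nu(S)$, so that no $\eta$ works for $\eps=1/2$.

Write $y=(a,b)$ and $\psi=(\alpha,\beta)$. Both $a$ and $\beta$ are at $\ell_1$-distance less than $1/2$ from $u/n$, so each of them vanishes at fewer than $n/2$ of the first $n$ coordinates. Choose $k\leq n$ such that $p=|a(k)|$ and $q=|\beta(k)|$ are both positive. The vector $z=(a(k)e_k,pb)$ satisfies $\|z\|=p$, $\|y-z\|\leq1-p$ and $f_k(Tz)=0$. Since $\|S-T\|<1/2<\|S\|$, we get
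\[
|f_k(Sy)|\leq p\|S-T\|+(1-p)\|S\|<\|S\|.
\]
Finally, $\|\psi-\beta(k)f_k\|=1-q$, and therefore
\[
|\psi(Sy)|\leq q|f_k(Sy)|+(1-q)\|S\|<\|S\|=\nu(S).\qedhere
\]
\end{proof}

We turn to the density. The proof in \cite{KLMR26} combines a stability theorem for sums, property $\beta$, the complex uniform convexity of $\ell_1$, and Bourgain's theorem on the Radon-Nikod\'ym property. We keep its idea of truncating the $c_0$ part. The truncation is justified by the Schur property, which holds over both fields, and it is followed by a rank-one perturbation of the kind used by Schachermayer \cite{Schachermayer83} for spaces with property $\alpha$.

\begin{proposition}\label{prop:dense}
For the real or complex space $X=\ell_1\oplus_\infty c_0$, the numerical radius attaining operators are dense in $\call(X)$.
\end{proposition}

\begin{proof}
Let $\|T\|=1$ and $0<\eps<1$. By Lemma \ref{lem:index}, it suffices to find a norm attaining $S$ with $\|S-T\|<2\eps$. Choose a canonical projection $Q$, either onto the summand $\ell_1$ or onto one coordinate of $c_0$, such that $\|QT\|>1-\eps$.

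Let $P_n(a,b)=(a,\one_{\{1,\dots,n\}}b)$. For any sequence $(z_n)$ in $B_X$, the sequence $(z_n-P_nz_n)$ is weakly null. Weakly null sequences in the range of $Q$ are norm null, so $\|QT-QTP_n\|\to0$. Fix $n$ such that $R_0=QTP_n$ satisfies $\|R_0-QT\|<\eps$ and $\|R_0\|>1-\eps$. By \eqref{eq:vertex}, there is $x_0=(e_j,b_0)\in B_X$ with $\|R_0x_0\|>1-\eps$. Define
\[
R(a,b)=R_0(a,b)+\eps\,a(j)\frac{R_0x_0}{\|R_0x_0\|}.
\]
Then $\|Rx_0\|>1$, while $\|R(e_k,b)\|\leq1$ for $k\neq j$ and $b\in B_{c_0}$. Using \eqref{eq:vertex} again, we get $\|R\|=\sup_{b\in B_{c_0}}\|R(e_j,b)\|$. This supremum is attained, since only the first $n$ coordinates of $b$ matter.

Put $S=R+(\Id-Q)T$. As $R=QR$, we have $\|Sz\|=\max\{\|Rz\|,\|(\Id-Q)Tz\|\}$ for every $z\in X$. Since $\|R\|>1\geq\|(\Id-Q)T\|$, the operator $S$ attains its norm wherever $R$ does. Moreover, $\|S-T\|=\|R-QT\|<2\eps$.
\end{proof}

\begin{remark}
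The operators $T$ in the proof of Theorem \ref{thm:fails} have finite rank, and the operator $S$ in the proof of Proposition \ref{prop:dense} is compact whenever $T$ is. Thus both statements remain true when all operators are required to be compact. This gives \cite[Proposition 5.6]{KLMR26} over both fields.
\end{remark}

\end{document}
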